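\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\di}{\mathfrak{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Global regularity for the full coupled Navier-Stokes and\\ Q-tensor system in the plane, without decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the Beris-Edwards model of a nematic liquid crystal filling the plane. It couples the incompressible Navier-Stokes equations for the velocity $u$ to a parabolic system for the order parameter $Q$, and it contains a real parameter $\xi$ that describes the response of the molecules to shear. Paicu and Zarnescu \cite{pz2} showed that initial data in $H^{s+1}\times H^s$, $s>0$, give rise to a global regular solution. Its norm grows at most quadruply exponentially in time, and at most doubly exponentially if $\xi=0$. The published version of their theorem requires $|\xi|$ to be small.

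\smallskip
Such data are isotropic and at rest at infinity. This rules out a uniform nematic state, a defect in a nematic, and a random texture. We prove that global regularity requires neither decay nor any restriction on $\xi$. It suffices that the initial energy in the disc of radius $r$ be $O(r^2)$ and that, seen from far away, it be distributed with a density (Theorem~\ref{th:main}). This covers all data of uniformly locally finite energy, and almost every realization of any stationary random field of finite mean energy. The bound $O(r^2)$ alone does not yield an a priori estimate (Proposition~\ref{prop:pair}).

\smallskip
For data in the uniformly local spaces $H^{s+1}_{ul}\times H^s_{ul}$, $s>0$, we show that the regular solution is unique and that its norm is at most $\exp(Ce^{C\sqrt t})$. For the data of \cite{pz2} the same bound holds in $H^{s+1}\times H^s$, for every $\xi$ (Theorem~\ref{th:ul}).

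\medskip
The main difficulty is that infinitely much energy is available, and the flow might gather it in one place in finite time. The usual local energy estimate controls an energy of order $r^2$ only on a bounded time interval, and there is no maximum principle for the vorticity. Our guide is the following picture. Carrying a lump of energy $m$ over a given distance in a given time dissipates an amount of order $\sqrt m$. This is the cost of branched transport with the exponent $1/2$. That exponent is critical in the plane, where collecting a uniform distribution costs the same at every dyadic scale (see \cite{bcm,bethuel}). The energy should therefore be exhausted after finitely many scales. Section~2 makes this rigorous by means of a nonlinear functional of the energy density; no result on branched transport is used.

The second ingredient is a local regularity estimate. In the spirit of Meyers \cite{meyers}, we first gain only $\sigma\approx\|Q\|_{L^\infty}^{-1}$ derivatives, so that the commutator with the coupling terms is harmless. The logarithmic inequality of Brezis and Gallou\"et \cite{bg} then bounds $Q$ by a power of the local energy. Both this inequality and the cancellation of the top order coupling terms are already central in \cite{pz2}.

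\medskip
The case $\xi=0$ was first treated in \cite{pz1}, and uniqueness of finite energy weak solutions in the plane is studied in \cite{dz}. On the two-dimensional torus, Cavaterra, Rocca, Wu and Xu \cite{crwx} obtained uniformly bounded strong solutions for every $\xi$, with constants depending on the period. For arbitrary $\xi$ in three dimensions see \cite{hhw,zsx}. Non-decaying solutions of the planar Navier-Stokes equations are global thanks to the vorticity equation \cite{gms,zelik,gallay}. Energy methods give global weak solutions of the three-dimensional Navier-Stokes and MHD equations when the energy in the ball of radius $r$ is $o(r^2)$ \cite{bkt,fj}. From this literature we borrow the splitting of the pressure and the device of estimating all large balls at once.

\medskip
The field $Q$ takes its values in the space $S_0$ of symmetric traceless $2\times2$ matrices. Let $D$ and $\Omega$ be the symmetric traceless part and the antisymmetric part of $\nabla u=(\partial_ju_i)$, and put
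\[
W(Q)=\frac a2|Q|^2+\frac c4|Q|^4,\qquad H=L\Delta Q-W'(Q),
\]
\[
\A(Q)\nabla u=\Omega Q-Q\Omega+\xi\big(D-2(Q:D)Q\big),\qquad
\A(Q)^*H=HQ-QH+\xi\big(H-2(Q:H)Q\big).
\]
The last two linear maps are adjoint to each other. The system reads
\begin{equation}\label{system}
\left\{\begin{array}{l}
\partial_tQ+u\cdot\nabla Q=\A(Q)\nabla u+\Gamma H,\\[2pt]
\partial_tu-\nu\Delta u+\nabla p=-\dv\Sigma,\qquad \dv u=0,\\[2pt]
\Sigma_{ij}=u_iu_j+L\,\partial_iQ:\partial_jQ+(\A(Q)^*H)_{ij}.
\end{array}\right.
\end{equation}
This is the system of \cite{pz2} in dimension two. We have put the isotropic stresses into $p$ and used $AB+BA=(A:B)Id$ on $S_0$, which also removes the cubic term of the potential. Throughout, $\nu,\Gamma,L,c>0$ and $a,\xi\in\R$ are arbitrary.

\smallskip
{\bf Notations and conventions.} We write $B(x,r)$ for discs and $B_r=B(0,r)$. The norm of $H^s_{ul}$ is $\sup_x\|f\|_{H^s(B(x,1))}$, and $\Lambda=(1-\Delta)^{1/2}$. Repeated spatial indices are summed. Unless otherwise stated, the constants $C$, $\kappa>0$, and those in $\lesssim$, depend only on the coefficients and on the Sobolev exponent $s$. We set
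\[
U=(u,\sqrt L\,\nabla Q),\qquad Z=(Q,U).
\]
A \emph{smooth solution} is one for which $Z$ is $C^1$ in time with values in $H^\infty=\bigcap_kH^k(\R^2)$. The densities of energy and of dissipation are
\[
\en=\frac12|u|^2+\frac L2|\nabla Q|^2+W(Q)+C_*,\qquad \di=\nu|\nabla u|^2+\Gamma|H|^2.
\]
The constant $C_*$ is chosen so that $\en\ge1$ and $\en$ is comparable to $1+|U|^2+|Q|^4$. Initial values carry a bar, and $\bar u$ is always divergence free.

Without decay the pressure has to be normalized. Let $G=-\frac1{2\pi}\log|x|$ and let $\chi\in C_c^\infty(B_1)$ equal $1$ near $0$. Let $k^\flat_\ell$ and $k^\sharp_\ell$ be the dilates $\ell^{-2}k(\cdot/\ell)$ of $k^\flat=\nabla^2(\chi G)$ and $k^\sharp=\nabla^2((1-\chi)G)$. We require
\begin{equation}\label{pressure}
\nabla p=\nabla p_\ell+\pi_\ell,\qquad p_\ell=(k^\flat_\ell)_{ij}*\Sigma_{ij},\qquad \pi_\ell=\nabla(k^\sharp_\ell)_{ij}*\Sigma_{ij}.
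\end{equation}
The sum does not depend on $\ell>0$, and for smooth solutions it is the usual pressure gradient. Since $k^\flat$ is supported in $B_1$ and has a bounded Fourier transform,
\begin{equation}\label{pbounds}
\|p_\ell\|_{H^\sigma(B(x,r))}\lesssim\|\Sigma\|_{H^\sigma(B(x,r+\ell))},\qquad
|\nabla^j\pi_\ell(x)|\le C_j\int\frac{|\Sigma(y)|\,dy}{(\ell+|x-y|)^{3+j}}.
\end{equation}
A \emph{weak solution} is a distributional solution of (\ref{system}), (\ref{pressure}) such that, for every $T$, we have $Z\in L^2(0,T;H^1_{loc})$, $Z$ is weakly continuous from $[0,T]$ to $L^2_{loc}$, and $(1+|x|)^{-3}\Sigma\in L^1((0,T)\times\R^2)$.

\section{The local energy balance and a priori estimates}

Let $h=\en+(1+|Q|^2)\di^{1/2}$. The equations give
\begin{equation}\label{h}
|\Sigma|+|\partial_tQ|\lesssim h\lesssim\en+(\en\di)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:energy}
A smooth solution satisfies
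\begin{equation}\label{balance}
\partial_t\en+\di+\dv F+u\cdot\nabla p=0,\qquad |F|\lesssim\en^{1/2}h.
\end{equation}
Moreover, at each time and for all $x\in\R^2$, $T\ge1$ and $\ell\ge3\sqrt T$,
\begin{gather}
\|Q\|_{H^2(B(x,1))}^2+\|Q\|_{L^\infty(B(x,1))}^4\lesssim1+\int_{B(x,2)}\di,\label{elliptic}\\
\|h\|_{L^2(B(x,\ell))}\lesssim\sqrt T\int_{B(x,2\ell)}\Big(\di+\frac\en T\Big).\label{flux}
\end{gather}
\end{lemma}

{\bf Proof.} Multiply the first equation by $-H$, the second by $u$, and add. Because
\[
L\,\partial_j(\partial_iQ:\partial_jQ)=H:\partial_iQ+\partial_i\big(\tfrac L2|\nabla Q|^2+W\big),
\]
the terms $H:(u\cdot\nabla Q)$ and $H:\A(Q)\nabla u$ cancel. We obtain (\ref{balance}) with
\[
F_j=\en u_j-\nu\,u\cdot\partial_ju+u_i(\A(Q)^*H)_{ij}-L\,\partial_jQ:\partial_tQ.
\]

Denote the right side of (\ref{elliptic}) by $X$, and let $\eta$ be a cut-off supported in $B(x,2)$ and equal to $1$ on $B(x,3/2)$. Testing the definition of $H$ with $-\eta^6|Q|^2Q$ gives
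\[
c\int\eta^6|Q|^6\le C\int\eta^4|Q|^4+\int\eta^6|H||Q|^3,
\]
so $\int\eta^6|Q|^6\lesssim X$. Hence $\|\Delta Q\|^2_{L^2(B(x,3/2))}\lesssim X$, and interior regularity gives the $H^2$ bound. On $B(x,1)$ we then have $\|Q\|_{L^\infty}\lesssim\|Q\|_{L^6}^{3/4}\|Q\|_{H^2}^{1/4}\lesssim X^{1/4}$.

It follows that $\|h-\frac12|u|^2\|_{L^2(B(x,1))}\lesssim X$. Covering $B(x,\ell)$ by $O(\ell^2)$ unit discs with bounded overlap, we get
\[
\|h-\tfrac12|u|^2\|_{L^2(B(x,\ell))}\lesssim\ell+\int_{B(x,2\ell)}\di\lesssim\int_{B(x,2\ell)}\Big(\di+\frac\en\ell\Big).
\]
Finally, $\|u\|_{L^4}^2\lesssim\|u\|_{L^2}\|\nabla u\|_{L^2}+\ell^{-1}\|u\|_{L^2}^2$ on $B(x,\ell)$, and (\ref{flux}) follows. $\Box$

\bigskip
Thus a weight $\varphi$ can be used in (\ref{balance}) provided $|\nabla\log\varphi|$ is small compared with $(Tm)^{-1/2}$, where $m$ is the energy nearby. We now construct a functional whose derivative is such a weight. Let
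\[
K_\lambda(x)=\frac{e^{-|x|/\lambda}}{2\pi\lambda^2},\qquad\omega_r(x)=\Big(1+\frac{|x|}{5r}\Big)^{-5}.
\]
We shall use that $|\nabla\omega_r|\le\omega_r/r$ and that
\begin{equation}\label{K}
\int K_\lambda(x)e^{\gamma|x|}dx=(1-\gamma\lambda)^{-2}\quad(\gamma\lambda<1),\qquad
|\nabla K_\lambda*g|\le\lambda^{-1}K_\lambda*g\quad(g\ge0).
\end{equation}
Given $r,\alpha>0$ and an integer $N\ge1$, put
\[
\lambda_k=4^{k-1-N}r,\quad\theta_k=\alpha^2(N+4-k)^2\quad(1\le k\le N+1),\qquad
\beta_k=1-\frac{\theta_{k+1}}{\theta_k}\quad(1\le k\le N).
\]
Then $\beta_k\le\frac12$, $\beta_k\sqrt{\theta_k}\le2\alpha$ and $\theta_{N+1}=9\alpha^2$. Fix a smooth convex $\Psi$ with $\Psi=0$ on $(-\infty,1]$ and $\Psi'=1$ on $[2,\infty)$. Let $\Phi_k(z)=(1-\beta_k)z+\beta_k\theta_k\Psi(z/\theta_k)$. For $z\ge0$,
\begin{equation}\label{Phi}
\tfrac12\le\Phi_k'\le1,\qquad\Phi_k(\theta_k)=\theta_{k+1},\qquad\Phi_k(z)\ge(z-\theta_k)_+,\qquad z\Phi_k''(z)\lesssim\beta_k\mathbf 1_{z\le2\theta_k}.
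\end{equation}
For a bounded function $f\ge0$ define
\[
f_1=f,\qquad z_k=K_{\lambda_k}*f_k,\qquad f_{k+1}=\Phi_k(z_k),\qquad\G(f)=\int f_{N+1}\,\omega_r.
\]
At each scale this procedure discards a fraction $\beta_k$ of the diffuse part of $f$ and keeps the concentrated part. Going backwards, define
\[
\varphi_{N+1}=\omega_r,\qquad\varphi_k=K_{\lambda_k}*\big(\Phi_k'(z_k)\varphi_{k+1}\big),\qquad\varphi[f]=\varphi_1.
\]
If $f$ is $C^1$ in time with values in $L^\infty$, the chain rule gives $\frac d{dt}\G(f)=\int\varphi[f]\,\partial_tf$.

\begin{lemma}\label{lem:G}
Let $0<\ell\le\lambda_1$, $m(x)=\int_{B(x,2\ell)}f$ and $\varphi=\varphi[f]$. The following hold with absolute constants.

(i) $\G(f)\lesssim\alpha^2r^2+\int(K_{\lambda_1}*f-\alpha^2N^2)_+\,\omega_r$.

(ii) $m(x)\lesssim\G(f)+\alpha^2r^2$ for $|x|\le r$.

(iii) $0<\varphi\lesssim\omega_r$, $|\nabla\varphi|\le\varphi/\ell$, and
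\[
\sqrt m\,|\nabla\varphi|\lesssim\Big(\alpha+\frac{\sqrt m}{r+|x|}\Big)\varphi.
\]
\end{lemma}

{\bf Proof.} By (\ref{K}), $K_{\lambda_k}*\omega_r\le(1-\lambda_k/r)^{-2}\omega_r$, and the product of these factors over $k\le N$ is bounded. This gives $\varphi\lesssim\omega_r$. It also gives (i), because $\theta_1\ge\alpha^2N^2$ and
\[
(f_{k+1}-\theta_{k+1})_+\le(z_k-\theta_k)_+\le K_{\lambda_k}*(f_k-\theta_k)_+.
\]
From (\ref{K}) we also have $|\nabla\varphi_k|\le\varphi_k/\lambda_k$ for all $k$.

Next we show that concentrated mass is seen at every scale:
\begin{equation}\label{seen}
m(x)\lesssim\lambda_k^2\big(z_k(x)+\theta_k\big),\qquad1\le k\le N+1.
\end{equation}
Fix $x$ and $k$. For $j\le k$ let $\varrho_j=(\lambda_j\lambda_k)^{1/2}$ and $\mu_j=\int f_j(y)e^{-|x-y|/\varrho_j}dy$. Then $\mu_1\ge e^{-2}m(x)$ and $\mu_k=2\pi\lambda_k^2z_k(x)$. We have $\lambda_j/\varrho_j=2^{j-k}$ and $\theta_j\le2^{k-j}\theta_k$. Hence, for $j<k$, (\ref{K}) and (\ref{Phi}) yield
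\[
\mu_{j+1}\ge\int(z_j(y)-\theta_j)e^{-|x-y|/\varrho_j}dy\ge(1+2^{j-k})^{-2}\mu_j-2\pi\,2^{j-k}\theta_k\lambda_k^2.
\]
Iterating gives (\ref{seen}). The case $k=N+1$ implies (ii).

For the last assertion, set
\[
q_k=\frac{\beta_k}{\lambda_k}\Big(\frac{\theta_k}{\theta_k+z_k}\Big)^{2/3}\quad(k\le N),\qquad q_{N+1}=\frac1{5r+|x|}.
\]
By (\ref{K}) and (\ref{Phi}),
\[
|\nabla\log\Phi_k'(z_k)|\le Cq_k,\qquad|\nabla\log\varphi_{N+1}|=5q_{N+1},\qquad|\nabla\log q_j|\le\frac2{3\lambda_j}.
\]
Consider the averaging operators $P_kg=\varphi_k^{-1}K_{\lambda_k}*(\Phi_k'(z_k)\varphi_{k+1}g)$, for which $P_k1=1$. Differentiating the definition of $\varphi_k$ gives
\[
|\nabla\log\varphi_k|\le P_k\big(Cq_k+|\nabla\log\varphi_{k+1}|\big).
\]
Since $|\nabla\log\varphi_{k+1}|\le1/(4\lambda_k)$ and $\frac12\le\Phi_k'\le1$, the kernel of $P_k$ is $\lesssim\lambda_k^{-2}e^{-3|x-y|/(4\lambda_k)}$. For $j\ge k$ we have
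\[
\frac{q_j(y)}{q_j(x)}\le1+\frac{|x-y|}{\lambda_j}\,e^{2|x-y|/(3\lambda_k)},
\]
so $P_kq_j\le(1+C4^{k-j})q_j$. The product of these factors over $k\le j$ is bounded, and therefore
\[
|\nabla\log\varphi|\lesssim\sum_{j=1}^{N+1}q_j.
\]
Put $y_k=\sqrt{m(x)}/(\lambda_k\sqrt{\theta_k})$. By (\ref{seen}), $\sqrt m\,q_k\lesssim\beta_k\sqrt{\theta_k}\min(y_k,y_k^{-1/3})$ for $k\le N$. As $y_{k+1}\le y_k/2$ and $\beta_k\sqrt{\theta_k}\le2\alpha$, the sum of these terms is $\lesssim\alpha$. The term $q_{N+1}$ accounts for the rest of (iii). $\Box$

\begin{proposition}\label{prop:apriori}
There are constants $c_0\in(0,1)$ and $C_0$ with the following property. Let $T,\rho\ge1$, $\alpha=c_0/\sqrt T$ and $R\ge C_0(\rho T)^8$. Let $(Q,u)$ be a smooth solution on $[0,T']$, $T'\le T$. Suppose that for every $r\ge R$ there is an integer $N\ge1$ such that
\begin{equation}\label{hyp}
\int_{B_r}\bar\en\le\rho r^2,\qquad4^N\le r^{1/4},\qquad\int\big(K_{4^{-N}r}*\bar\en-\alpha^2N^2\big)_+\,\omega_r\le\alpha^2r^2.
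\end{equation}
Then
\begin{equation}\label{apriori}
\sup_{[0,T']}\int_{B_r}\en+\int_0^{T'}\!\!\int_{B_r}\di\le C_0\rho r^2\qquad\text{for all }r\ge R.
\end{equation}
\end{proposition}

{\bf Proof.} For $r\ge R$ let $\ell=r^{3/4}$ and $m_r(t,x)=\int_{B(x,2\ell)}\en(t)$, and let $\G$ be the functional with parameters $r,\alpha,N$. Note that $3\sqrt T\le\ell\le\lambda_1$. Define
\[
X(t)=\sup_{r\ge R}\frac1{\rho r^2}\Big(\sup_{[0,t]}\int_{B_r}\en+\int_0^t\!\!\int_{B_r}\di\Big)+\sup_{r\ge R}\frac1{\alpha^2r^2}\sup_{[0,t]\times B_r}m_r.
\]
This function is continuous, since $\en-C_*$ and $\di$ are continuous in time with values in $L^1$. By Lemma~\ref{lem:G}(i) and (ii), $X(0)\lesssim1$. It suffices to show that $X(t_1)\le2A$ implies $X(t_1)\le A$, for a large constant $A$. We choose $A$ first, then $c_0$, then $C_0$. The implicit constants below are independent of all three.

Assume $X(t_1)\le2A$, fix $r\ge R$, and put $f=e^{-t/T}\en$. For $t\le t_1$ and every $x$,
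\[
m_r(t,x)\le m_{r+|x|}(t,x)\le2A\alpha^2(r+|x|)^2.
\]
Let $\varphi$ be either $\omega_r$ or $\varphi[f(t)]$. By Lemma~\ref{lem:G}(iii), in both cases
\[
\varphi\lesssim\omega_r,\qquad|\nabla\varphi|\le\varphi/\ell,\qquad\sqrt{m_r}\,|\nabla\varphi|\lesssim\sqrt A\,\alpha\,\varphi.
\]
From (\ref{balance}) and (\ref{pressure}),
\begin{equation}\label{weighted}
e^{t/T}\int\varphi\,\partial_tf+\int\varphi\Big(\di+\frac\en T\Big)=\int(F+p_\ell u)\cdot\nabla\varphi-\int\varphi\,u\cdot\pi_\ell.
\end{equation}
Cover the plane by discs $B^i$ of radius $\ell$ such that the discs $4B^i$ have bounded overlap. The weight $\varphi$ varies by a bounded factor on $4B^i$, and $B^i\subset B(x,2\ell)$ for $x\in B^i$. By Cauchy-Schwarz, (\ref{pbounds}) and (\ref{flux}),
\[
\int_{B^i}|F+p_\ell u||\nabla\varphi|\lesssim\sup_{B^i}\big(\sqrt{m_r}|\nabla\varphi|\big)\,\|h\|_{L^2(2B^i)}
\lesssim c_0\sqrt A\int_{4B^i}\varphi\Big(\di+\frac\en T\Big).
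\]
If $c_0\sqrt A$ is small, the first term on the right of (\ref{weighted}) is thus at most $\frac12\int\varphi(\di+\en/T)$.

For $r'\ge r$ we have $\int_{B_{r'}}|u|\lesssim A\rho r'^2$ and, by (\ref{h}), $\int_0^{t_1}\int_{B_{r'}}|\Sigma|\lesssim A\rho Tr'^2$. Splitting the integral in (\ref{pbounds}) at $|y|=2r'$ gives
\[
\int_0^{t_1}\sup_{B_{r'}}|\pi_\ell|\,dt\lesssim A\rho T\big(\ell^{-3}r'^2+1/r'\big)\lesssim A\rho T\ell^{-3}r'^2.
\]
Summing over $r'=2^jr$, we find
\[
\int_0^{t_1}\!\!\int\omega_r|u||\pi_\ell|\lesssim A^2\rho^2T\ell^{-3}\sum_{j\ge0}2^{-5j}(2^jr)^4\lesssim A^2\rho^2T\,r^{7/4}.
\]
The last quantity is at most $\alpha^2r^2$ if $C_0$ is large.

Now integrate (\ref{weighted}) in time. The choice $\varphi=\omega_r$ bounds the first part of $X(t_1)$ by a constant independent of $A$. The choice $\varphi=\varphi[f]$ gives $\G(f(t))\le\G(\bar\en)+C\alpha^2r^2\lesssim\alpha^2r^2$. By Lemma~\ref{lem:G}(ii), this bounds the second part in the same way. Hence $X(t_1)\le A$ if $A$ is large. $\Box$

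\begin{corollary}\label{cor:ul}
Let $T\ge1$, and let a smooth solution on $[0,T']$, $T'\le T$, satisfy $\sup_x\int_{B(x,1)}\bar\en\le\rho$. Then
\[
\sup_{[0,T']}\int_{B(x,r)}\en+\int_0^{T'}\!\!\int_{B(x,r)}\di\lesssim\rho r^2\qquad\text{for all }x\in\R^2,\ r\ge e^{C\sqrt{\rho T}}.
\]
\end{corollary}

{\bf Proof.} We have $K_\lambda*\bar\en\le C\rho$ for $\lambda\ge1$. Apply the proposition around the point $x$, with $C\rho$ in place of $\rho$ and $N=\lceil\sqrt{C\rho}/\alpha\rceil$. $\Box$

\section{Global regularity in 2D, without decay}

\begin{theorem}\label{th:main}
Let $(\bar Q,\bar u)\in H^1_{loc}(\R^2)\times L^2_{loc}(\R^2)$. Assume that

\smallskip
(H1) $\rho:=\sup_{r\ge1}r^{-2}\int_{B_r}\bar\en<\infty$;

(H2) every vague limit point of the measures $\bar\en(rx)\,dx$, as $r\to\infty$, is absolutely continuous.

\smallskip\noindent
Then (\ref{system}) has a global weak solution with these data, all of whose spatial derivatives are continuous on $(0,\infty)\times\R^2$. For every $T$ there is $R_T$ such that
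\[
\sup_{[0,T]}\int_{B_r}\en+\int_0^T\!\!\int_{B_r}\di\le C\rho r^2\qquad(r\ge R_T),
\]
where $C$ depends only on the coefficients.
\end{theorem}

\begin{theorem}\label{th:ul}
Let $s>0$ and $(\bar Q,\bar u)\in H^{s+1}_{ul}\times H^s_{ul}$. There is exactly one global weak solution with these data such that, for every $T$,
\begin{equation}\label{strong}
\sup_x\Big(\|Z\|_{L^\infty(0,T;H^s(B(x,1)))}+\|Z\|_{L^2(0,T;H^{s+1}(B(x,1)))}\Big)<\infty.
\end{equation}
For all $t\ge0$ it satisfies
\begin{align}
\|Q(t)\|_{L^\infty}+\|\nabla Q(t)\|_{L^2_{ul}}+\|u(t)\|_{L^2_{ul}}&\le Ce^{C\sqrt t},\label{low}\\
\|Q(t)\|_{H^{s+1}_{ul}}+\|u(t)\|_{H^s_{ul}}&\le\exp\big(Ce^{C\sqrt t}\big).\label{high}
\end{align}
If $(\bar Q,\bar u)\in H^{s+1}\times H^s$, then $Z\in L^\infty_{loc}([0,\infty);H^s)\cap L^2_{loc}([0,\infty);H^{s+1})$ and
\begin{equation}\label{global}
\|Q(t)\|_{H^{s+1}(\R^2)}+\|u(t)\|_{H^s(\R^2)}\le\exp\big(Ce^{C\sqrt t}\big).
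\end{equation}
Here $C$ depends on $s$, the coefficients and the corresponding norm of the data.
\end{theorem}

\begin{remark}
Conditions (H1) and (H2) hold for all data in $H^1_{ul}\times L^2_{ul}$, for which the limits have bounded densities. By uniform integrability, they hold whenever $\int_{B_r}\bar\en\log\bar\en=O(r^2)$. They also hold almost surely for random data whose law is translation invariant and satisfies $\mathbb E\int_{B_1}\bar\en<\infty$. Indeed, by the multiparameter ergodic theorem, $\bar\en(rx)dx$ then converges to a multiple of Lebesgue measure.
\end{remark}

The next statement is proved in Appendix B. It shows that (H1) alone gives no a priori bound, even for a short time.

\begin{proposition}\label{prop:pair}
Let $\xi=0$ and $T>0$. There are smooth solutions $(0,u^n)$ whose data satisfy (H1) with $\rho$ bounded independently of $n$, and for which $\sup_{[0,T]}\int_{B_1}|u^n|^2\to\infty$.
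\end{proposition}

\begin{remark}
We do not know whether (\ref{global}) can be lowered to a single exponential. We also leave open uniqueness in the generality of Theorem~\ref{th:main}, and whether (H2) can be weakened to the absence of atoms.
\end{remark}

Differentiating the equation for $Q$ puts the system in the form
\begin{equation}\label{U}
\partial_tU-\mathbb D\Delta U+(\nabla p,0)=\partial_i\big(\sa_{ij}(Q)\partial_jU+\sbb_i(U,U)+\sg_i(Q)\big).
\end{equation}
Here $\mathbb D=\mathrm{diag}(\nu,\Gamma L)$, the $\sbb_i$ are bilinear, and the $\sg_i$ are polynomials vanishing at $0$. The matrices $\sa_{ij}$ are polynomials of degree at most two, and they represent the operator
\[
(u,w)\mapsto\sqrt L\,\big(-\dv(\A(Q)^*\dv w),\ \nabla(\A(Q)\nabla u)\big).
\]
Since $\A$ and $\A^*$ are adjoint, we have the cancellation of \cite{pz2}:
\begin{equation}\label{skew}
\partial_iV\cdot\sa_{ij}(Q)\partial_jV=0\qquad\text{for all }Q\text{ and }V.
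\end{equation}

\subsection{A local regularity estimate}

Fix $t_0>0$ and $\tau\in(0,1]$. Let $I_\varrho=[t_0-\varrho\tau,t_0]\cap[0,\infty)$ and
\[
\|Z\|_{\sigma,\varrho}=\|Z\|_{L^\infty(I_\varrho;H^\sigma(B_\varrho))}+\|Z\|_{L^2(I_\varrho;H^{\sigma+1}(B_\varrho))}.
\]

\begin{proposition}\label{prop:local}
Let $s>0$ and $E\ge2$, and let a smooth solution on $[0,t_0]$ satisfy
\[
\sup_{I_4}\int_{B_4}\en+\int_{I_4}\int_{\R^2}\frac{\en+\di}{(1+|x|)^3}\le E.
\]
If $t_0<4\tau$, assume also that $\|Z(0)\|_{H^s(B_4)}\le E$. Then
\[
\|Q\|_{L^\infty(I_1\times B_1)}\le E^C,\qquad\|Z\|_{s,1}\le\exp(E^C),
\]
where $C$ depends only on $s$, $\tau$ and the coefficients.
\end{proposition}

{\bf Proof.} By (\ref{elliptic}), $\|Z\|_{0,3}\le E^C$.

\step{Step 1. Localization.} Let $1\le\varrho<\varrho+\delta\le3$, with $\delta\le1$. Take a cut-off $\zeta(t,x)$ equal to $1$ on $I_\varrho\times B_\varrho$ and supported in $\{t>t_0-(\varrho+\delta)\tau\}\times B_{\varrho+\delta/4}$. Take a cut-off $\eta(x)$ equal to $1$ on $B_{\varrho+\delta/2}$ and supported in $B_{\varrho+\delta}$. Their derivatives are bounded by powers of $2/\delta$. Put $V=\zeta U$, $\tilde U=\eta U$, $\tilde Q=\eta Q$ and $\tilde\sa=\sa(\tilde Q)$. Then
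\[
\partial_tV-\mathbb D\Delta V=\partial_i\big(\tilde\sa_{ij}\partial_jV+\sbb_i(\tilde U,V)\big)+\mathcal R-\zeta(\nabla p,0),
\]
where
\[
\mathcal R=U\partial_t\zeta-\mathbb D(2\nabla\zeta\cdot\nabla U+U\Delta\zeta)-\partial_i(\sa_{ij}U\partial_j\zeta)
-\partial_i\zeta\,\big(\sa_{ij}\partial_jU+\sbb_i(U,U)\big)+\zeta\,\partial_i\sg_i.
\]
Apart from cut-off factors, both $\mathcal R$ and $\Sigma$ are sums of terms
\begin{equation}\label{terms}
P(Q),\qquad P(Q)U,\qquad P(Q)\nabla U,\qquad P(Q)\,U\otimes U,
\end{equation}
with $P$ polynomial. Time norms below are taken on $I_{\varrho+\delta}$.

Let $0\le\sigma'\le\sigma\le\min(s,\sigma'+\frac14)$, and pair the equation with $\Lambda^{2\sigma}V$. Use (\ref{pressure}) with $\ell=\delta/4$. Since $\dv(\zeta u)=u\cdot\nabla\zeta$,
\[
-\langle\zeta\nabla p_\ell,\Lambda^{2\sigma}(\zeta u)\rangle=\langle p_\ell\nabla\zeta,\Lambda^{2\sigma}(\zeta u)\rangle+\langle\zeta p_\ell,\Lambda^{2\sigma}(u\cdot\nabla\zeta)\rangle.
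\]
We bound these two terms and the one containing $\mathcal R$ by $|\langle f,\Lambda^{2\sigma}g\rangle|\le\|f\|_{H^{\sigma'}}\|g\|_{H^{\sigma'+1}}$. The term containing $\pi_\ell$ is at most $\|\zeta\pi_\ell\|_{H^{2\sigma}}\|V\|_{L^2}$. In view of (\ref{pbounds}) and (\ref{skew}), we obtain
\begin{equation}\label{Hsigma}
\frac d{dt}\|V\|_{H^\sigma}^2+\kappa\|\nabla V\|_{H^\sigma}^2\le C\|\sbb(\tilde U,V)\|_{H^\sigma}^2
+2\big|\langle[\Lambda^\sigma,\tilde\sa_{ij}]\partial_jV,\Lambda^\sigma\partial_iV\rangle\big|+J(t),
\end{equation}
\[
\int J\,dt\le(E/\delta)^C\Big(1+\big(\|\mathcal R\|_{L^2H^{\sigma'}}+\|\Sigma\|_{L^2H^{\sigma'}(B_{\varrho+\delta/2})}\big)\|Z\|_{\sigma',\varrho+\delta}\Big).
\]
At the left end of $I_{\varrho+\delta}$ we have $V=0$ or $V=\zeta U(0)$, so $\|V\|_{H^\sigma}\le(E/\delta)^C$ there.

\step{Step 2. A small gain of derivatives.} Let $\sigma_0=\min(s,\frac14)$ and $M(\varrho)=\sigma_0^{-1}+\sup_{I_\varrho\times B_\varrho}|Q|$, and write $M=M(\varrho+\delta)$. Take $\sigma'=0$ and $0<\sigma\le\sigma_0$. We use the embeddings $L^\infty L^2\cap L^2H^1\subset L^4H^{1/2}\subset L^4L^4$. They give $\int J\le(ME/\delta)^C$ and $\|\tilde U\|_{L^4H^{1/2}}\le(E/\delta)^C$. Because $\sa$ has degree at most two,
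\[
|\nabla\tilde\sa|\lesssim M|\nabla\tilde Q|,\qquad|\nabla^2\tilde\sa|\lesssim M|\nabla^2\tilde Q|+|\nabla\tilde Q|^2,
\]
and hence $\|\nabla\tilde\sa\|_{L^4H^{1/2}}\le M(E/\delta)^C$. By Lemma~\ref{lem:prod}(i) of Appendix A, interpolation and Young's inequality, (\ref{Hsigma}) becomes
\[
\frac d{dt}\|V\|_{H^\sigma}^2+\frac\kappa2\|V\|_{H^{\sigma+1}}^2\le C\big(1+\|\tilde U\|_{H^{1/2}}^4+\sigma^4\|\nabla\tilde\sa\|_{H^{1/2}}^4\big)\|V\|_{H^\sigma}^2+J.
\]
We apply Gronwall's lemma and use $\nabla(\zeta Q)=\zeta\nabla Q+Q\nabla\zeta$. This gives, with $C$ independent of $\sigma$,
\begin{equation}\label{gain}
\|\zeta Q\|_{L^\infty H^{1+\sigma}}+\|Z\|_{\sigma,\varrho}\le M^C\exp\big((1+\sigma M)^4(E/\delta)^C\big).
\end{equation}

\step{Step 3. The bound on $Q$.} Choose $\sigma=1/M$, and let $\mathcal X$ be the right side of (\ref{gain}). Apply (\ref{BG}) to $\zeta Q$ with $n=\mathcal X^M$. Since $\|\zeta Q\|_{H^1}\le(E/\delta)^C$, we get
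\[
M(\varrho)\le(E/\delta)^C(M\log\mathcal X)^{1/2}\le(E/\delta)^{C'}M(\varrho+\delta)^{3/4}.
\]
We iterate along $\varrho_j=3-2^{-j}$. As $M(3)$ is finite,
\[
\log M(2)\le C'\sum_{j\ge0}(3/4)^j\log(2^{j+1}E)\le C\log E.
\]
This is the first assertion. Now (\ref{gain}) with $\sigma=\sigma_0$ gives $\|Z\|_{\sigma_0,3/2}\le\exp(E^C)$.

\step{Step 4. Higher norms.} Suppose $s>\frac14$. Let $\frac14\le\sigma'\le\sigma\le\min(s,\sigma'+\frac14)$ and $Y=E/\delta+\|Z\|_{\sigma',\varrho+\delta}$. The space $H^{\sigma'+1}$ is an algebra, and it acts by multiplication on $H^\gamma$ for $0\le\gamma\le\sigma'+1$. The norm of $\tilde Q$ in $L^\infty H^{\sigma'+1}$ is at most $Y^C$. So are the norms of $\tilde U$, $V$ and $\nabla\tilde\sa$ in $L^4H^{\sigma'+1/2}$. By (\ref{terms}) and Lemma~\ref{lem:prod}(ii),
\[
\|\sbb(\tilde U,V)\|_{L^2H^\sigma}+\|[\Lambda^\sigma,\tilde\sa]\nabla V\|_{L^2L^2}+\int J\,dt\le Y^C.
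\]
Thus (\ref{Hsigma}) gives $\|Z\|_{\sigma,\varrho}\le Y^C$. A number of such steps depending only on $s$ leads from $\|Z\|_{1/4,3/2}$ to $\|Z\|_{s,1}$. $\Box$

\subsection{Proof of Theorem~\ref{th:main}}

\step{Step 1. Data in $H^\infty$.} For $s>0$ we recall the estimates of Kato and Ponce \cite{kp}:
\begin{gather*}
\|[\Lambda^s,f]g\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty},\\
\|fg\|_{H^s}\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty}.
\end{gather*}
We use them in the $H^s$ energy estimate for (\ref{U}) and for the equation of $Q$, the first one with $f=\sa(Q)-\sa(0)$ and $g=\nabla U$. Together with (\ref{skew}) they give
\begin{equation}\label{Hs}
\frac d{dt}\|Z\|_{H^s}^2+\kappa\|Z\|_{H^{s+1}}^2\le C(1+\|Z\|_{W^{1,\infty}})^C\|Z\|_{H^s}^2.
\end{equation}
The same inequality holds for the Friedrichs approximations, obtained by projecting (\ref{system}) onto a ball of frequencies. Since $H^3\subset W^{1,\infty}$, the usual compactness argument gives a local smooth solution for data in $H^\infty$. It continues as long as $\|Z\|_{W^{1,\infty}}$ stays bounded. Corollary~\ref{cor:ul} and Proposition~\ref{prop:local}, applied with $s=3$ around every point, bound this norm on bounded time intervals. So the solution is global.

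\step{Step 2. A consequence of (H2).} Let $\varepsilon>0$ and $N_0\ge1$. We claim that for every sufficiently large $r$ there is $N\ge N_0$ with
\begin{equation}\label{claim}
4^N\le r^{1/4},\qquad\int\big(K_{4^{-N}r}*\bar\en-\varepsilon N^2\big)_+\,\omega_r\le\varepsilon r^2.
\end{equation}
Suppose this fails along $r_j\to\infty$. The measures $\mu_j=\bar\en(r_jx)dx$ satisfy $\mu_j(B_\varrho)\le\rho\varrho^2$ for $\varrho\ge1$. By (H2), a subsequence converges vaguely to $g\,dx$, and $g\omega_1\in L^1$. For fixed $N$, the functions $K_{4^{-N}}*\mu_j$ converge pointwise to $K_{4^{-N}}*g$ and are bounded by $C_N\rho(1+|x|)^2$. Hence the integral in (\ref{claim}), divided by $r_j^2$, tends to
\[
\int(K_{4^{-N}}*g-\varepsilon N^2)_+\,\omega_1\lesssim\int(g-\varepsilon N^2)_+\,\omega_1.
\]
The right side tends to $0$ as $N\to\infty$. For a fixed large $N$, (\ref{claim}) therefore holds for all large $j$, a contradiction.

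\step{Step 3. Approximation of the data.} Write $\bar u=\nabla^\perp\psi_n$, where $\psi_n$ has mean zero on $B_{2n}$. Let $\eta_n=\eta(\cdot/n)$, where $\eta$ is a cut-off supported in $B_2$ and equal to $1$ on $B_1$. We mollify
\begin{equation}\label{trunc}
\big(\eta_n\bar Q,\ \nabla^\perp(\eta_n\psi_n)\big)
\end{equation}
at a sufficiently small scale. This gives data in $C_c^\infty$ that converge to $(\bar Q,\bar u)$ in $H^1_{loc}\times L^2_{loc}$, with energy densities
\[
\bar\en_n\le C_1(\bar\en+g_n)+g_n',\qquad g_n=|\psi_n|^2|\nabla\eta_n|^2,\qquad\|g_n'\|_{L^1}\le1.
\]
The function $g_n$ is supported in $n\le|x|\le2n$, and the Sobolev-Poincar\'e inequality gives $\int g_n^2\lesssim\rho^2n^2$. For $r\ge1$ we therefore have $\int_{B_r}\bar\en_n\lesssim\rho r^2$ and $\int g_n^2\omega_r\lesssim\rho^2r^2$, uniformly in $n$.

Fix $T\ge1$, and let $\alpha=c_0/\sqrt T$ and $\theta=\alpha^2N^2/(2C_1)$. Since $(g_n-\theta)_+\le g_n^2/\theta$,
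\[
\int(K_{4^{-N}r}*\bar\en_n-\alpha^2N^2)_+\,\omega_r\lesssim\int(K_{4^{-N}r}*\bar\en-\theta)_+\,\omega_r+\frac{\rho^2r^2}\theta+1.
\]
Use (\ref{claim}) with $\varepsilon$ small and $N_0$ large. It shows that $\bar\en_n$ satisfies (\ref{hyp}), with $C\rho$ in place of $\rho$, for all $r\ge R_T$, where $R_T$ is independent of $n$. After enlarging $R_T$, the solutions $Z^n$ given by Step 1 satisfy (\ref{apriori}) on $[0,T]$, uniformly in $n$.

\step{Step 4. Passage to the limit.} By Proposition~\ref{prop:local}, with $\tau$ small and $s$ arbitrary, all spatial derivatives of $Z^n$ are bounded on compact subsets of $(0,\infty)\times\R^2$. By (\ref{h}) and (\ref{apriori}), $\Sigma^n$ and $\partial_tQ^n$ are bounded in $L^2(0,T;L^1((1+|x|)^{-3}dx))$. Hence $\partial_tZ^n$ is bounded in $L^2(0,T;H^{-4}_{loc})$. A subsequence thus converges in $C([0,T];H^{-4}_{loc})$ for every $T$. By interpolation it also converges, with all spatial derivatives, locally uniformly in $(0,\infty)\times\R^2$.

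The tails $\int_0^T\int_{|y|>r}|y|^{-3}|\Sigma^n|$ are $O(1/r)$ uniformly in $n$, so (\ref{pressure}) passes to the limit. The energy bound follows from Fatou's lemma, and $Z\in L^2(0,T;H^1_{loc})$ follows from (\ref{elliptic}). The limit is bounded in $L^2_{loc}$ and continuous in $H^{-4}_{loc}$. It is therefore weakly continuous in $L^2_{loc}$, and it takes the initial data. $\Box$

\subsection{Proof of Theorem~\ref{th:ul}}

Uniqueness is Proposition~\ref{prop:unique} below. In this proof the constants may depend on the norm of the data.

\step{Step 1. Uniformly local data.} The means of $\psi_n$ on adjacent unit squares differ by $O(1)$. Hence $\|\psi_n\|_{H^{s+1}(B(x,1))}\lesssim n$ for $|x|\le2n+1$. The data (\ref{trunc}) and their mollifications are therefore bounded in $H^{s+1}_{ul}\times H^s_{ul}$. By Corollary~\ref{cor:ul}, the corresponding smooth solutions satisfy the hypotheses of Proposition~\ref{prop:local} around every point, with $\tau=\frac14$ and $E=Ce^{C\sqrt{t_0}}$. This gives (\ref{strong}), (\ref{low}) and (\ref{high}) uniformly in $n$, and we pass to the limit as above.

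\step{Step 2. Data in $H^{s+1}\times H^s$.} Here we only mollify the data, and it is enough to prove uniform bounds for the resulting smooth solutions. The quadratic terms cancel in the $L^2$ estimate, as in Lemma~\ref{lem:energy}, so
\[
\frac d{dt}\|Z\|_{L^2}^2+\kappa\|Z\|_{H^1}^2\le C(1+\|Q\|_{L^\infty})^C\|Z\|_{L^2}^2.
\]
By (\ref{low}), $\|Z(t)\|_{L^2}\le\exp(Ce^{C\sqrt t})$, and $Z$ is bounded in $L^2(0,1;H^1)$.

On $[0,1]$ we repeat Steps 1, 2 and 4 of the proof of Proposition~\ref{prop:local} on the whole plane, with $\zeta=\eta=1$. The pressure then drops out, $\mathcal R=\partial_i\sg_i(Q)$, and $M$ is already bounded. This bounds $Z$ in $L^\infty(0,1;H^s)\cap L^2(0,1;H^{s+1})$.

For $t\ge1$, Proposition~\ref{prop:local} with exponent $3$ gives $\|Z(t)\|_{W^{1,\infty}}\le\exp(Ce^{C\sqrt t})$. Interpolating $H^s$ between $L^2$ and $H^{s+1}$ in (\ref{Hs}), we obtain
\[
\frac d{dt}\|Z\|_{H^s}^2+\frac\kappa2\|Z\|_{H^{s+1}}^2\le C(1+\|Z\|_{W^{1,\infty}})^C\|Z\|_{L^2}^2\le\exp\big(Ce^{C\sqrt t}\big).
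\]
Integration in time gives (\ref{global}) and the $L^2_{loc}H^{s+1}$ bound. $\Box$

\section{Uniqueness in uniformly local spaces}

\begin{proposition}\label{prop:unique}
Two weak solutions that satisfy (\ref{strong}) for some $s>0$ and have the same initial data coincide.
\end{proposition}

{\bf Proof.} We may assume $s\le\frac14$. Fix $T$, and let the constants depend on the norms (\ref{strong}) of the two solutions $Z_1,Z_2$. In particular $Q_1$ and $Q_2$ are bounded. Suppose that $\delta Z=Z_1-Z_2$ vanishes at the left end of an interval $I\subset[0,T]$ of length $\tau\le1$. With $B$ ranging over all unit discs, put
\[
\mathcal N=\sup_B\big(\|\delta Z\|_{L^\infty(I;L^2(B))}+\|\delta Z\|_{L^2(I;H^1(B))}\big).
\]
By interpolation in (\ref{strong}), there are $q>2$ and $\gamma\in(0,\frac12]$ such that, for $k=1,2$,
\[
\|U_k\|_{L^4(I\times B)}+\|\nabla U_k\|_{L^2(I;L^q(B))}\lesssim\tau^\gamma.
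\]
From (\ref{U}),
\begin{gather*}
\partial_t\delta U-\mathbb D\Delta\delta U+(\nabla\delta p,0)=\partial_i\big(\sa_{ij}(Q_1)\partial_j\delta U+\mathcal R_i\big),\\
\mathcal R_i=\big(\sa_{ij}(Q_1)-\sa_{ij}(Q_2)\big)\partial_jU_2+\sbb_i(\delta U,U_1)+\sbb_i(U_2,\delta U)+\sg_i(Q_1)-\sg_i(Q_2).
\end{gather*}
The quantity $\mathcal N$ controls $\delta U$ in $L^4(I\times B)$, and $\delta Q$ in $L^\infty(I;L^{2q/(q-2)}(B))$. Therefore
\[
\|\mathcal R_i\|_{L^2(I\times B)}\lesssim\tau^\gamma\mathcal N,\qquad\|\delta\Sigma\|_{L^2(I\times B)}+\|\partial_t\delta Q\|_{L^2(I\times B)}\lesssim\mathcal N.
\]
Take $\ell=1$ in (\ref{pressure}). By (\ref{pbounds}) and summation over unit squares, $\delta p_\ell$ and $\delta\pi_\ell$ are $O(\mathcal N)$ in $L^2(I\times B)$. In particular $\partial_t\delta U\in L^2(I;H^{-1}_{loc})$, so we may test the equation with $\eta^2\delta U$, where $\eta$ is a cut-off equal to $1$ on $B$.

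The leading coupling term vanishes by (\ref{skew}), and the terms with $\mathcal R_i$ are $O(\tau^\gamma\mathcal N^2)$. After integrating $\nabla\delta p_\ell$ by parts, each remaining error term is the product of an undifferentiated $\delta U$, which is $O(\tau^{1/2}\mathcal N)$ in $L^2$, and a factor that is $O(\mathcal N)$ in $L^2$. Also
\[
\|\delta Q\|_{L^\infty(I;L^2(B))}+\|\delta Q\|_{L^2(I;H^1(B))}\lesssim\tau^{1/2}\mathcal N.
\]
Altogether $\mathcal N^2\lesssim\tau^\gamma\mathcal N^2$, so $\mathcal N=0$ for small $\tau$. Finitely many such intervals cover $[0,T]$. $\Box$

\appendix
\section{Product and commutator estimates}

\begin{lemma}\label{lem:prod}
Let $f,g\in H^\infty$, and let $\sa$ be a constant plus a function in $H^\infty$.

(i) For $0<\sigma\le\frac14$ and $n\ge2$, with constants independent of $\sigma$ and $n$,
\begin{align}
\|fg\|_{H^\sigma}&\lesssim\|f\|_{H^{1/2}}\|g\|_{H^{\sigma+1/2}},\nonumber\\
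|\langle[\Lambda^\sigma,\sa]\partial_jg,\Lambda^\sigma\partial_ig\rangle|&\lesssim\sigma\|\nabla\sa\|_{H^{1/2}}\|g\|_{H^{\sigma+1/2}}\|g\|_{H^{\sigma+1}},\nonumber\\
\|f\|_{L^\infty}&\lesssim(\log n)^{1/2}\|f\|_{H^1}+\sigma^{-1/2}n^{-\sigma}\|f\|_{H^{1+\sigma}}.\label{BG}
\end{align}

(ii) For $\frac14\le\sigma'\le\sigma\le\sigma'+\frac14$, with constants depending on $\sigma$,
\[
\|fg\|_{H^\sigma}\lesssim\|f\|_{H^{\sigma'+1/2}}\|g\|_{H^{\sigma'+1/2}},\qquad
\|[\Lambda^\sigma,\sa]\nabla g\|_{L^2}\lesssim\|\nabla\sa\|_{H^{\sigma'+1/2}}\|g\|_{H^{\sigma'+1/2}}.
\]
\end{lemma}

{\bf Proof.} (i) For $\sigma=0$ and $\sigma=\frac14$ the first bound is the Sobolev product law in the plane, and interpolation gives the range in between. For frequencies $k,l$, with $\langle k\rangle=(1+|k|^2)^{1/2}$, the mean value theorem gives $|\langle k\rangle^\sigma-\langle l\rangle^\sigma|\le\sigma|k-l|\min(\langle k\rangle,\langle l\rangle)^{\sigma-1}$. Hence the commutator term is
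\[
\lesssim\sigma\iint|k-l||\hat\sa(k-l)|\,(|k|+|l|)\,\langle l\rangle^\sigma|\hat g(l)|\,\langle k\rangle^\sigma|\hat g(k)|\,dk\,dl.
\]
We conclude by Plancherel's theorem, H\"older's inequality with exponents $4,4,2$, and $H^{1/2}\subset L^4$. For (\ref{BG}), split $\int|\hat f|$ at $|k|=n$ and apply Cauchy-Schwarz.

(ii) We have
\[
\langle k\rangle^\sigma\lesssim\langle k-l\rangle^\sigma+\langle l\rangle^\sigma,\qquad
|\langle k\rangle^\sigma-\langle l\rangle^\sigma|\,|l|\lesssim|k-l|\big(\langle k-l\rangle^\sigma+\langle l\rangle^\sigma\big).
\]
The second inequality is seen by separating the cases $|k-l|\le|l|/2$ and $|k-l|>|l|/2$. After replacing Fourier transforms by their moduli, both claims follow from
\[
\|(\Lambda^\sigma f)g\|_{L^2}\le\|\Lambda^\sigma f\|_{L^{8/3}}\|g\|_{L^8}\lesssim\|f\|_{H^{\sigma+1/4}}\|g\|_{H^{3/4}}.\qquad\Box
\]

\section{Proof of Proposition~\ref{prop:pair}}

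For $\xi=0$ and $Q=0$ the system reduces to the Navier-Stokes equations. We show that a vortex pair of unit size and energy $n^2$ travels a distance of order at least $n$ in a fixed time. The lower bound on its speed adapts an argument of Iftimie, Sideris and Gamblin \cite{isg} for the Euler equations.

Let $w_0\in C_c^\infty$ be nonzero, odd in $x_2$, and nonnegative in $\Pi=\{x_2>0\}$. Its velocity $v_0$ belongs to $H^\infty$ and satisfies $|v_0|\lesssim(1+|x|)^{-2}$. Let $v$ be the solution with data $v_0$ and viscosity $\nu/n$, and let $w$ be its vorticity. Then $w\ge0$ in $\Pi$, the $L^p$ norms of $w$ do not increase, and $\int_\Pi x_2w$ is conserved. Since $\frac d{dt}\|v\|_{L^2}^2=-\frac{2\nu}n\|w\|_{L^2}^2$, after decreasing $T$ we have $\|v(t)\|_{L^2}\ge\frac12\|v_0\|_{L^2}$ for $t\le nT$. The constants below are independent of $n$ and of $t\le nT$.

Let $d\mu=w(x)w(y)\,dx\,dy$ on $\Pi\times\Pi$, and let $g=\log(1+4x_2y_2/|x-y|^2)$. The Biot-Savart law gives
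\[
\int_\Pi|v|^2=\frac1{4\pi}\int g\,d\mu,\qquad\int_\Pi v_1w=\frac1{2\pi}\int\frac{x_2+y_2}{|x-y|^2+4x_2y_2}\,d\mu.
\]
We have $g^2\lesssim(x_2+y_2)/|x-y|$ and $\sup_x\int_\Pi w(y)|x-y|^{-1}dy\lesssim1$, so $\int g^2d\mu\lesssim1$. On the other hand $\int g\,d\mu$ is bounded below, and $\mu$ has bounded mass. By Cauchy-Schwarz, $\mu\{g\ge c_1\}\ge c_1$ for some $c_1>0$. Because $\int(x_2+y_2)d\mu\lesssim1$, at least half of this mass lies where $x_2+y_2\le C$. There $|x-y|^2\lesssim x_2y_2$, so the second kernel is bounded below. We conclude that $\int_\Pi v_1w\ge c_2>0$.

Let $\eta_0$ be smooth, with $0\le\eta_0'\le1$, $\eta_0'$ compactly supported, and $\eta_0(z)=z$ on $[-1,1]$. Put $\eta(x_1)=R\eta_0(x_1/R)$ with $R\ge1$. Then
\[
\frac d{dt}\int_\Pi\eta w=\int_\Pi\eta'v_1w+\frac\nu n\int_\Pi\eta''w-\frac\nu n\int_{\partial\Pi}\eta\,\partial_2w.
\]
On $\partial\Pi$ we have $\partial_2w\ge0$, and $\frac\nu n\int_0^\infty\int_{\partial\Pi}\partial_2w\le\int_\Pi w_0$. Hence $\int_0^{nT}\int_\Pi\eta'v_1w\le CR$.

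Let $c_3=c_2/(2\int_\Pi w_0)$. If $|v|\le c_3$ throughout $[0,nT]\times\{|x_1|\ge R\}$, then the last double integral is at least $c_2nT/2$. This is impossible for $R=c_4n$, with $c_4$ small and $n$ large. So there are $t_n\le nT$ and $|x_n|\ge c_4n$ with $|v(t_n,x_n)|\ge c_3$. As $w$ is bounded in $L^1\cap L^\infty$, $v$ is uniformly H\"older continuous in $x$, and $\int_{B(x_n,1)}|v(t_n)|^2\ge c_5>0$.

The function $u^n(t,x)=n\,v(nt,x+x_n)$ is a solution with viscosity $\nu$, and $\int_{B_1}|u^n(t_n/n)|^2\ge c_5n^2$. For $r\le|x_n|/2$ its initial value is $O(1/n)$ on $B_r$. For $r\ge|x_n|/2$ we have $\|u^n(0)\|_{L^2}^2\lesssim n^2\lesssim r^2$. Thus (H1) holds uniformly in $n$. $\Box$

\end{document}
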